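\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\newcommand{\PK}{\mathbb{P}^1_K}
\newcommand{\Ber}{\mathsf{P}^1_K}
\newcommand{\HK}{\mathbb{H}_K}
\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Rigidity and segments of maximal mass]{Rigidity and segments of maximal mass in non-Archimedean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Favre and Rivera-Letelier: a non-Archimedean rational map is affine Bernoulli as soon as its equilibrium measure is non-atomic and gives positive mass to a segment of the Berkovich line. We choose a segment of maximal mass, and show by counting inverse branches that it contains the Julia set. The argument is valid in every characteristic and residue characteristic.

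\medskip

\noindent{\sc R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de rigidit\'e de Favre et Rivera-Letelier. Elle consiste \`a choisir un segment de masse maximale pour la mesure d'\'equilibre, puis \`a montrer, en comptant des branches inverses, qu'il contient l'ensemble de Julia.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Rigidity}
By a theorem of Zdunik~\cite{Zdu90}, a complex rational map whose equilibrium measure is absolutely continuous with respect to area is a Latt\`es map. Favre and Rivera-Letelier~\cite{FRL25} found a non-Archimedean counterpart of this statement, in which length along the segments of the Berkovich line replaces area. The purpose of this note is to give a short proof of their theorem.

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. We write $\Ber$ for the Berkovich projective line over~$K$, and $d_{\HK}$ for the hyperbolic distance on $\HK=\Ber\setminus\PK$. A rational map $R\in K(z)$ of degree $d\ge2$ acts on $\Ber$. It has an equilibrium measure~$\rho_R$, whose support is the Julia set~$J_R$.

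Following~\cite{FRL25}, we call $R$ \emph{affine Bernoulli} if there are closed segments $I,I_1,\dots,I_k$ of~$\HK$, with $k\ge2$, such that
\[
R^{-1}(I)=I_1\cup\dots\cup I_k\subseteq I
\]
and each map $R\colon I_i\to I$ multiplies $d_{\HK}$ by a constant $d_i\ge2$. We call it \emph{Latt\`es-like} if in addition $d=k^2$ and $d_1=\dots=d_k=k$.

\begin{letthm}[{Favre and Rivera-Letelier \cite[Th\'eor\`eme~A]{FRL25}}]
\label{thm:A}
Let $R\in K(z)$ have degree $d\ge2$. Assume that $\rho_R$ is non-atomic and gives positive mass to some segment of~$\HK$.
\begin{enumerate}
\item The map $R$ is affine Bernoulli.
\item Either $\rho_R$ is singular with respect to the one-dimensional Hausdorff measure of $(\HK,d_{\HK})$, or $R$ is Latt\`es-like.
\end{enumerate}
\end{letthm}

The difficulty is to show that $J_R$ lies in a segment. In~\cite[\S2]{FRL25} this is done by collapsing all segments of mass zero, in the spirit of Parry~\cite{Par66} and of Milnor and Thurston~\cite{MT88}. The quotient is shown to be a compact metric tree, on which the induced map has a local degree and is uniformly expanding. Branch points are then excluded by means of a Lebesgue density lemma and ergodicity. The authors also note that, in residue characteristic zero, the theorem can be recovered by combining results of Luo~\cite[Propositions~11.4 and~11.5]{Luo22} with their study of the Lyapunov exponent.

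\subsection*{Segments of maximal mass}
We keep from~\cite{FRL25} the idea of measuring segments with~$\rho_R$, but we work directly in~$\Ber$. The proof uses no quotient, expansion estimate, density lemma or ergodic theorem.

Let $I$ be a segment of maximal mass~$m>0$. Counted with local degrees, the image of $I$ under~$R^n$ is a sum of $d^n$ segments, one for each inverse branch, and their average mass is~$m$. By maximality, every one of them has mass~$m$. On the other hand, if $U$ is a component of the complement of~$I$, then one of these segments avoids~$R^n(U)$. If $U$ met the Julia set, the mass of $R^n(U)$ would tend to~$1$, leaving no room for such a segment. Hence $J_R\subseteq I$.

Counting inverse branches is a classical method, going back to Freire, Lopes and Ma\~n\'e~\cite{FLM83} and to Ljubich~\cite{Lju83}. Over a tree the branches can be continued through critical values, so that none has to be discarded. This is an instance of the continuous selection theorem for unordered tuples found in Kato's book~\cite[Chapter~II, Theorem~5.2]{Kat76}, whose inductive proof we adapt. For assertion~(2) we use an elementary case of Kakutani's criterion for product measures~\cite{Kak48}, together with the Cauchy--Schwarz bound $k^2\le d$ observed in~\cite[\S1.3]{FRL25}. Both are proved below.

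\subsection*{Plan}
In \S\ref{s:prelim} we list the standard facts on which the proof rests. In \S\ref{s:proof} we prove Theorem~\ref{thm:A}. No result of~\cite{FRL25} is used.

\section{Conventions, notation, background}
\label{s:prelim}

\subsection{The Berkovich line}
For this subsection see~\cite[Chapters~1, 2 and Appendix~B]{BR10}. The space $\Ber$ is compact, Hausdorff and locally connected. Any two points $x,x'$ are joined by a unique arc $[x,x']$, called a \emph{segment}; we allow $x=x'$. The \emph{interior} $\oi{x}{x'}$ of a segment is contained in~$\HK$. A \emph{finite tree} is a connected finite union of segments.

A subset of $\Ber$ is connected if and only if it contains the segment joining any two of its points. In particular, an intersection of connected sets is connected. If $I$ is a segment, each component of $\Ber\setminus I$ is open and has exactly one boundary point, which lies in~$I$.

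\subsection{Rational maps}
A rational map $f\in K(z)$ of degree $D\ge1$ induces a continuous open self-map of $\Ber$ that preserves~$\HK$. With $\deg_f$ denoting the local degree, the measure
\[
f^*\delta_y=\sum_{x\in f^{-1}(y)}\deg_f(x)\,\delta_x
\]
is a sum of $D$ Dirac masses, for each $y\in\Ber$. We need two properties.
\begin{itemize}
\item[(F1)] The measure $f^*\delta_y$ depends continuously on $y$ for the weak topology~\cite[\S2.2]{FRL10}. Hence $y\mapsto f^*\delta_y(V)$ is lower semicontinuous for each open set~$V$.
\item[(F2)] Every segment can be cut into finitely many segments $L$ such that $f$ is injective on~$L$, the function $\deg_f$ equals a constant $e$ on the interior of~$L$, and $f$ multiplies $d_{\HK}$ by $e$ on $L\cap\HK$. See~\cite[\S4]{RL03}, \cite[Chapter~9]{BR10} or~\cite[\S3.2]{Fab13}. In particular, the image of a segment is a finite tree.
\end{itemize}

\subsection{The equilibrium measure}
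Fix $R\in K(z)$ of degree $d\ge2$, and write $J=J_R$ and $\rho=\rho_R$. The set $J$ is compact, satisfies $R^{-1}(J)=J$, and contains no exceptional point. By~\cite[Th\'eor\`eme~A]{FRL10}, $\rho$ is a Radon probability measure with support~$J$, and it has the following properties.
\begin{itemize}
\item[(F3)] We have $R^{n*}\rho=d^n\rho$ for all $n\ge1$. Thus, for every compact set~$A$,
\[
d^n\rho(A)=\int R^{n*}\delta_y(A)\dd\rho(y).
\]
\item[(F4)] For each non-exceptional point~$y$, the measures $d^{-n}R^{n*}\delta_y$ converge weakly to~$\rho$.
\end{itemize}
Let $U$ be an open set meeting~$J$, so that $\rho(U)>0$. By (F4),
\begin{equation}
\label{e:pointwise}
\text{each $y\in J$ belongs to $R^n(U)$ for all large $n$.}
\end{equation}
Applying dominated convergence to the indicator functions of the open sets $R^n(U)$, we obtain
\begin{equation}
\label{e:fill}
\rho(R^n(U))\to1\quad\text{as } n\to+\infty.
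\end{equation}

\section{Segments of positive mass}
\label{s:proof}

This section contains the proof of Theorem~\ref{thm:A}. We construct inverse branches over a finite tree (\S\ref{ss:branches}) and use them to decompose the image of a segment (\S\ref{ss:image}). These two steps involve no dynamics. We then show that a segment of maximal mass contains the Julia set (\S\ref{ss:max}), and deduce the theorem (\S\ref{ss:end}).

\subsection{Inverse branches}
\label{ss:branches}

\begin{Lem}
\label{l:branches}
Let $f\in K(z)$ have degree $D\ge1$, and let $Y\subseteq\Ber$ be a finite tree. There are continuous maps $s_1,\dots,s_D\colon Y\to\Ber$ such that
\begin{equation}
\label{e:branches}
f^*\delta_y=\delta_{s_1(y)}+\dots+\delta_{s_D(y)}\quad\text{for all } y\in Y.
\end{equation}
\end{Lem}

We call these maps \emph{inverse branches} of $f$ over~$Y$. They may meet, or even coincide. Each of them satisfies $f\circ s_j=\mathrm{id}_Y$, and is therefore a homeomorphism onto its image.

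\begin{proof}
Consider any family $(\mu_y)_{y\in Y}$ of sums of $D$ Dirac masses such that $y\mapsto\mu_y(V)$ is lower semicontinuous for each open set~$V$. We show that it \emph{splits}, meaning that $\mu_y=\sum_j\delta_{s_j(y)}$ with each $s_j$ continuous. By (F1) this proves the lemma.

Splittings over two finite trees with exactly one common point can be glued, after renumbering one of them. So we may assume that $Y$ is a segment. For the same reason, a family that splits near each point of an interval, compact or not, splits over that interval: cut it into a locally finite chain of small segments and glue successively.

We argue by induction on~$D$. Let $E$ be the set of those $y$ for which $\mu_y$ is carried by a single point~$s(y)$. When $D=1$ we have $E=Y$.

If $y_0\notin E$, cover the support of $\mu_{y_0}$ by two disjoint open sets $V$ and~$V'$, both meeting it. The integers $\mu_y(V)$ and $\mu_y(V')$ are lower semicontinuous in~$y$, and their sum is at most~$D$, with equality at~$y_0$. They are thus constant near~$y_0$. Hence $Y\setminus E$ is open in~$Y$, and near $y_0$ the family $\mu_y=\mu_y|_V+\mu_y|_{V'}$ is a sum of two families of smaller mass, which split by induction. It follows that $(\mu_y)$ splits over each component of $Y\setminus E$.

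Extend the resulting maps by setting $s_j=s$ on~$E$. If $y_0\in E$ and $V$ is an open neighborhood of~$s(y_0)$, then $\mu_y(V)=D$ for $y$ near~$y_0$, that is, all the points $s_j(y)$ lie in~$V$. So each $s_j$ is also continuous at~$y_0$.
\end{proof}

\subsection{The image of a segment}
\label{ss:image}

\begin{Lem}
\label{l:image}
Let $f\in K(z)$ have degree $D\ge1$, let $I$ be a segment, and let $U$ be a component of $\Ber\setminus I$. There are sets $L_1,\dots,L_D$, each of them a segment or empty, such that
\begin{equation}
\label{e:image}
f^*\delta_y(I)=\mathbf 1_{L_1}(y)+\dots+\mathbf 1_{L_D}(y)\quad\text{for all } y\in\Ber,
\end{equation}
and at least one of them is disjoint from~$f(U)$.
\end{Lem}

\begin{proof}
Take inverse branches $s_1,\dots,s_D$ over the finite tree $Y=f(I)$, and put $L_j=s_j^{-1}(I)$. This set is homeomorphic to $s_j(Y)\cap I$, a compact connected subset of~$I$. It is therefore a segment or empty. Equation~\eqref{e:image} follows from~\eqref{e:branches} if $y\in Y$, and both sides vanish otherwise.

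It remains to find $j$ such that $L_j$ avoids the connected set $Y'=Y\cap f(U)$, which we may assume non-empty. Let $w$ be the boundary point of~$U$. Put $y=f(w)$ if $f(w)\in Y'$, and let $y$ be any point of $Y'$ otherwise. Since $y$ has a preimage in~$U$, there is $j$ with $s_j(y)\in U$.

The set $s_j(Y')$ does not contain~$w$. Indeed, $w=s_j(y')$ with $y'\in Y'$ would give $y'=f(w)$, hence $y'=y$ and $w\in U$, which is false. So $s_j(Y')$ is connected, meets $U$ and avoids~$\partial U$. It is thus contained in~$U$, hence disjoint from~$I$. This says that $L_j\cap Y'=\emptyset$.
\end{proof}

\subsection{A segment of maximal mass}
\label{ss:max}

\begin{Prop}
\label{p:max}
If $\rho$ gives positive mass to a segment of~$\Ber$, then $J$ is contained in a segment.
\end{Prop}

\begin{proof}
The function $(a,b)\mapsto\rho([a,b])$ is upper semicontinuous. Indeed, given $\varepsilon>0$, regularity of $\rho$ and local connectedness provide a connected open set $W\supseteq[a,b]$ with $\rho(W)<\rho([a,b])+\varepsilon$, and $W$ contains $[a',b']$ whenever $a',b'\in W$. As $\Ber\times\Ber$ is compact, there is a segment $I$ of maximal mass~$m$. By hypothesis $m>0$.

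Suppose that a component $U$ of $\Ber\setminus I$ meets~$J$. Apply Lemma~\ref{l:image} to $f=R^n$, of degree $D=d^n$. All the sets $L_j$ have mass at most~$m$, and one of them has mass at most $1-\rho(R^n(U))$. Integrating~\eqref{e:image} and using (F3), we get
\[
Dm=\sum_{j=1}^D\rho(L_j)\le(D-1)m+1-\rho(R^n(U)).
\]
So $m\le1-\rho(R^n(U))$ for every~$n$, which contradicts~\eqref{e:fill}. Hence $J\subseteq I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\label{ss:end}

Assume that $\rho$ is non-atomic and gives positive mass to a segment. By Proposition~\ref{p:max} there is a smallest segment $I=[a,b]$ containing~$J$. Its endpoints belong to~$J$ because $J$ is compact, and $\rho(\oi{a}{b})=1$ because $\rho$ has no atom.

\begin{proof}[Proof of assertion~{\rm(1)}]
Take inverse branches $s_1,\dots,s_d$ of $R$ over~$I$. Each $s_j(I)$ is a segment whose endpoints lie in $R^{-1}(J)=J$, so it is contained in~$I$. Its interior is a component of $I\setminus R^{-1}\{a,b\}$. Two of these segments are therefore equal or have disjoint interiors.

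Let $I_1,\dots,I_k$ be the distinct segments among the $s_j(I)$, and let $d_i$ be the number of indices $j$ with $s_j(I)=I_i$. Then
\[
R^{-1}(I)=I_1\cup\dots\cup I_k\subseteq I
\quad\text{and}\quad
d_1+\dots+d_k=d.
\]
Each map $R\colon I_i\to I$ is a homeomorphism, and \eqref{e:branches} shows that $\deg_R=d_i$ on the interior of~$I_i$.

By~\eqref{e:pointwise} applied to $U=\Ber\setminus\{a,b\}$, both $a$ and $b$ have iterated preimages in $J\setminus\{a,b\}\subseteq\oi{a}{b}\subseteq\HK$. It follows that $a,b\in\HK$, so that $I$ is a segment of~$\HK$, of finite length. It also follows that $k\ge2$. Indeed, if $k=1$, then $J=R^{-1}(J)\subseteq I_1$ forces $I_1=I$, and so $R^{-1}\{a,b\}=\{a,b\}$.

By (F2), the map $R\colon I_i\to I$ multiplies $d_{\HK}$ by~$d_i$. Comparing lengths gives
\begin{equation}
\label{e:length}
\frac1{d_1}+\dots+\frac1{d_k}\le1.
\end{equation}
Since $k\ge2$, each integer $d_i$ is at least~$2$. Thus $R$ is affine Bernoulli.
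\end{proof}

\begin{proof}[Proof of assertion~{\rm(2)}]
Let $\lambda$ be the restriction to $I$ of the one-dimensional Hausdorff measure, normalized to have mass~$1$. Let $\sigma_i\colon I\to I_i$ be the inverse of~$R|_{I_i}$. For a segment $L\subseteq I$ and $y\in\oi{a}{b}$, we have $R^*\delta_y(\sigma_i(L))=d_i\mathbf 1_L(y)$. By (F3) and assertion~(1),
\[
\rho(\sigma_i(L))=\frac{d_i}{d}\,\rho(L)
\quad\text{and}\quad
\lambda(\sigma_i(L))=\frac1{d_i}\,\lambda(L).
\]
So each of the $k^n$ segments $L=\sigma_{i_1}\circ\dots\circ\sigma_{i_n}(I)$ satisfies $\rho(L)\lambda(L)=d^{-n}$. These segments cover~$J$. Let $E_n$ be the union of those with $\lambda(L)\le d^{-n/2}$. The others have $\rho(L)\le d^{-n/2}$, whence
\[
\lambda(E_n)\le(k/\sqrt d)^n
\quad\text{and}\quad
\rho(I\setminus E_n)\le(k/\sqrt d)^n.
\]
If $k^2<d$, the Borel--Cantelli lemma shows that the subset $\limsup_nE_n$ of~$I$ has length zero and full $\rho$-measure. Then $\rho$ is singular with respect to the Hausdorff measure.

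If $k^2\ge d$, the Cauchy--Schwarz inequality and~\eqref{e:length} give
\[
d\le k^2\le\Bigl(\sum_{i=1}^kd_i\Bigr)\Bigl(\sum_{i=1}^k\frac1{d_i}\Bigr)\le d.
\]
Equality holds throughout. Hence $d=k^2$ and all the $d_i$ are equal, their common value being $d/k=k$. The map $R$ is Latt\`es-like.
\end{proof}

\end{document}
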